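\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Red}{\mathcal{R}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fgl}{\mathfrak{gl}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{Reduced words for orbits of spherical subgroups}
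\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orbits of a spherical subgroup on a flag variety carry a weak order, whose saturated chains are labelled by reduced words. Burks and Pawlowski proved a Matsumoto--Tits theorem for these words when the subgroup is $\GL_p\times\GL_q$. We prove such a theorem for every spherical subgroup of a reductive group, with three explicit families of relations, under a hypothesis that excludes dead ends in weak order. The hypothesis always holds for symmetric subgroups and for orbits of maximal rank. We also show that it cannot be dropped: relations of bounded size do not suffice in general, even in $\GL_n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group with Borel subgroup $B$, Weyl group $W$ and simple reflections $S$. Let $K\subseteq G$ be a \emph{spherical} subgroup, that is, a closed subgroup with finitely many orbits on $G/B$. For $I\subseteq S$, the fibers of $G/B\to G/P_I$ are the \emph{$I$-residues}, called \emph{$s$-lines} when $I=\{s\}$. If $Y$ is a $K$-orbit, the union of the $s$-lines meeting $Y$ contains a dense orbit $Y\ast s$. \emph{Weak order} has a covering relation $Y\ast s<Y$, labelled $s$, whenever $Y\ast s\neq Y$. Its minimal element is the open orbit $O$.

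A \emph{reduced word} for $Y$ lists the labels of a saturated chain from $O$ to $Y$. Write $\Red(Y)$ for the set of these words, and $\Gamma(a)=\{Y: a\in\Red(Y)\}$. A word $a$ is \emph{reduced} if $\Gamma(a)\ne\emptyset$.

\begin{ex}\label{ex:triple}
Let $K=\SL_2$ be diagonal in $G=\SL_2^3$. Its orbits on $(\PP^1)^3$ are $O$, three orbits $Y_{ij}$ on which only the coordinates $i$ and $j$ agree, and the diagonal $Y_{123}$. We have $\Gamma(\mathbf 1)=\{Y_{12},Y_{13}\}$ and $\Gamma(\mathbf{12})=\{Y_{123}\}$. The chain $O<Y_{12}$ is a dead end for $\mathbf{12}$, since it cannot be continued with the label $2$.
\end{ex}

For $K=B$, the Matsumoto--Tits theorem says that two reduced words have the same $\Gamma$ exactly when they are connected by the Coxeter relations $sts\cdots\equiv tst\cdots$, with $m(s,t)$ letters on each side. Burks and Pawlowski found the analogue for $\GL_p\times\GL_q$, whose orbits are indexed by clans.

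\begin{thm}[\cite{BP}, Theorem 1.4]\label{thm:BP}
Let $K=\GL_p\times\GL_q\subseteq\GL_n$, where $n=p+q$. Reduced words $a,b$ satisfy $\Gamma(a)=\Gamma(b)$ if and only if they are connected by Coxeter relations and by exchanges of a first letter $k<\min(p,q)$ with $n-k$.
\end{thm}

(The range of $k$ is implicit in the statement in \cite{BP}, and appears in its proof.) We ask how far this theorem extends to other spherical subgroups.

The stabilizer of an $I$-residue $F$ acts on it through an adjoint group $G_F$ with Dynkin diagram $I$ and flag variety $F$. The stabilizer of $F$ in $K$ maps to a spherical subgroup $K_F\subseteq G_F$. We call the pair of Lie algebras $(\fg_F,\fk_F)$ the \emph{type} of $F$.

\begin{defn}\label{def:equiv}
Let $\equiv$ be the equivalence relation on words generated by the Coxeter relations and the following \emph{initial relations}. If the $I$-residues meeting $O$ have a type in the table, then $de\equiv d'e$ for every word $e$.
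\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
type & $d$ & $d'$\\ \hline
$(\fsl_3,\fso_3)$ & $\mathbf{12}$ & $\mathbf{21}$\\
$(\fso_{2n},\fso_{2n-1})$, $n\ge2$ & $\mathbf{12\cdots(n{-}2)(n{-}1)}$ & $\mathbf{12\cdots(n{-}2)\,n}$\\
$(\fso_7,\fg_2)$ & $\mathbf{321}$ & $\mathbf{323}$
\end{tabular}
\end{center}
Here $I$ is numbered as in Bourbaki. In the second row, $d=\mathbf 1$ and $d'=\mathbf 2$ if $n=2$. If $n\ge3$, node $1$ belongs to the representation $\CC^{2n}$ in which $\fso_{2n-1}$ fixes a vector.
\end{defn}

\begin{defn}
A reduced word $a$ is \emph{complete} if every saturated chain from $O$ labelled by a prefix of $a$ extends to one labelled by $a$. It is \emph{regular} if every word $b$ with $\Gamma(a)\cap\Gamma(b)\neq\emptyset$ is complete.
\end{defn}

\begin{thm}\label{thm:main}
Let $K$ be any spherical subgroup of $G$. If $a\equiv b$, then $\Gamma(a)=\Gamma(b)$. Conversely, $\Gamma(a)=\Gamma(b)$ implies $a\equiv b$ in each of the following cases:
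\begin{enumerate}[(i)]
\item $a$ is regular;
\item $a$ and $b$ are complete, and all simple factors of $G$ have type $A$.
\end{enumerate}
\end{thm}

Call $K$ \emph{symmetric} if $\fk$ is the fixed subalgebra of an involution of $G$, possibly the identity. In this case no hypothesis on the words is needed.

\begin{cor}\label{cor:sym}
If $K$ is symmetric, then reduced words $a,b$ satisfy $\Gamma(a)=\Gamma(b)$ if and only if $a\equiv b$. Only the first two rows of the table occur.
\end{cor}

Each orbit has a rank, which is at most that of $O$ (see Section~\ref{sec:words}). When equality holds, the Matsumoto--Tits theorem is true in its original form.

\begin{cor}\label{cor:max}
If $K$ is spherical and $Y$ is an orbit of maximal rank, then $\Red(Y)$ is a single class of $\equiv$.
\end{cor}

One might hope to treat all reduced words by lengthening the table. Say that $(d,d')$ is a \emph{valid relation} if $\Gamma(d)=\Gamma(d')\ne\emptyset$, so that replacing $de$ by $d'e$ preserves $\Gamma$. Its \emph{size} is the number of distinct letters $s$ in $dd'$ with $\Gamma(s)\neq\emptyset$. The relations in the table have size at most $2$. In Sections~\ref{sec:long} and~\ref{sec:inv} we show that no bound works for all spherical subgroups, even among subgroups of $\GL_p\times\GL_q$ or among reductive subgroups.

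\begin{thm}\label{thm:long}
For each spherical subgroup below, there are reduced words $a,b$ with $\Gamma(a)=\Gamma(b)$ which are not connected by Coxeter relations and valid relations of size less than $M$.
\begin{enumerate}[(a)]
\item $G=\GL_{2q+1}$ with $q\ge4$, $K$ is the stabilizer in $\GL_{q+1}\times\GL_q$ of a line in $\CC^{q+1}$, and $M=q-3$.
\item $G=\SO_{2n+1}$ with $n\ge3$, $K=\GL_n$, and $M=n$.
\end{enumerate}
\end{thm}

We have not settled whether Theorem~\ref{thm:main}(ii) holds outside type $A$.

The closest earlier work is by Marberg \cite{Mar}, building on \cite{BP,CJW,HM}. For each classical symmetric pair, he splits the set of Weyl group elements represented by $\Red(Y)$ into classes indexed by matchings, and generates each class from one element. Marberg and Pawlowski \cite{MP} extend the enumerative results of \cite{BP} to the same pairs. Initial relations for twisted involutions were found by Hu and Zhang \cite{HZ} in the symmetric group and by Hansson and Hultman \cite{HH} in general, and our induction on last letters follows theirs. For arbitrary spherical subgroups, Brion \cite{Br} connects $\Red(Y)$ by dihedral moves, which can occur anywhere in a word and need not preserve $\Gamma$. We borrow his reduction to residues of rank two. The pairs in the last two rows of the table also appear in Ressayre's classification of pairs of minimal rank \cite{Re}.

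\section{Reduced words for orbits}\label{sec:words}

We identify a set of orbits with its union, and write $\cd(x)$ for the codimension of the orbit $Kx$. A subscript $F$ refers to the action of $K_F$ on a residue $F$. The $K$-orbits cut out the $K_F$-orbits on $F$, and $\cd-\cd_F$ is constant on $F$. The points with $\cd_F=0$ are \emph{generic} in $F$.

The non-generic points of a line are \emph{special}. A line has at most two of them. The only property of the rank of an orbit that we need is this: passing from a generic point of a line to a special one preserves the rank if there is one special point, and lowers it by $1$ if there are two \cite{Kn}, \cite[\S1]{Br}.

Call $s$ a \emph{descent} of $x$ if $x$ is special on its $s$-line. Call $s$ an \emph{ascent} of $x$ if $x$ is generic on that line and the line has a special point. A point which is not generic in its $I$-residue $F$ has a descent in $I$. Otherwise the closure of its $K_F$-orbit would be a union of $s$-lines for each $s\in I$, and so would equal $F$.

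The set $\Gamma(as)$ consists of the special points on the $s$-lines through those points of $\Gamma(a)$ with ascent $s$. Since $\cd$ varies by at most $1$ on a line,
\begin{equation}\label{eq:gamma}
\Gamma(a_1\cdots a_\ell)=\{x\in OP_{a_1}\cdots P_{a_\ell}:\cd(x)=\ell\},
\end{equation}
where subsets of $G/B$ are viewed as subsets of $G$. So a reduced word $a$ is a reduced expression for some $w_a\in W$, and $\Gamma(a)$ depends only on $w_a$ and on the identity component $K^0$. We also write it as $\Gamma(w_a)$. By \eqref{eq:gamma} and Kleiman transversality, or by \cite{Br}, an orbit $Y$ of codimension $\ell(w)$ satisfies
\begin{equation}\label{eq:coh}
Y\in\Gamma(w)\iff[\overline Y]\cdot[\overline{BwB}/B]\neq0.
\end{equation}

Suppose $e$ is a reduced word for the generic points of an $I$-residue $F$, and $u$ is a word on $I$. Then $\Gamma(eu)\cap F=\Gamma_F(u)$, and if $eu$ is complete then $u$ is complete for $K_F$. If $F$ meets $O$, then $\Gamma(u)=K\cdot\Gamma_F(u)$.

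\begin{defn}
A $K$-stable set $\Omega$ is \emph{$s$-saturated} if it consists of all the special points on some family of $s$-lines. In that case $\Omega\ast s$ denotes the set of generic points on the $s$-lines meeting $\Omega$.
\end{defn}

The set $\Gamma(as)$ is always $s$-saturated. If $\Omega$ is $s$-saturated and $\Omega\ast s=\Gamma(a)$, then $\Omega=\Gamma(as)$.

\begin{lem}\label{lem:complete}\hfill
\begin{enumerate}[(a)]
\item If $as$ is complete, then so is $a$, and $\Gamma(a)=\Gamma(as)\ast s$.
\item If $as$ is regular, then so is $a$.
\item Coxeter relations preserve completeness.
\end{enumerate}
\end{lem}

\begin{proof}
A word $a_1\cdots a_\ell$ is complete exactly when each $a_i$ is an ascent of every point of $\Gamma(a_1\cdots a_{i-1})$. This gives (a). For (b), let $x\in\Gamma(a)\cap\Gamma(b)$. Then $s$ is an ascent of $x$, so $\Gamma(as)$ meets $\Gamma(bs)$. Hence $bs$ is complete, and so is $b$.

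For (c), put mass $1$ at a point $x_0\in O$ and read $a_1\cdots a_\ell$. At the letter $s$, a point with ascent $s$ divides its mass equally among the special points of its $s$-line, and any other point loses its mass. The word is complete if and only if the final total mass is $1$. That mass is supported on $\{y\in x_0P_{a_1}\cdots P_{a_\ell}:\cd(y)=\ell\}$, a set depending only on $w_a$. By the Bruhat decomposition each such $y$ is reached along just one path. Its mass is therefore $2^{-j}$, where $j$ is the rank of $O$ minus the rank of $Ky$.
\end{proof}

Call $K$ \emph{irreducible} if $K^0$ lies in no proper parabolic subgroup of $G$.

\begin{lem}\label{lem:parabolic}\hfill
\begin{enumerate}[(a)]
\item Let $P\supseteq K^0$ be parabolic. If a line meets two $P$-orbits, then exactly one of its points lies in the smaller orbit, and this point is special. Every point outside the closed $P$-orbit lies on a line which meets a smaller $P$-orbit.
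\item Let $a,b$ be complete with $\Gamma(a)=\Gamma(b)$. If $w_a$ and $w_b$ have no common right descent, and every letter of $S$ occurs in $ab$, then $K$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P\supseteq K^0$ be parabolic. After conjugating, $P$ contains a Borel subgroup opposite to $B$. Its orbits $PvB/B$ correspond to the cosets $W_Pv$, and the codimension of an orbit is the least length in its coset. An $s$-line meeting $PvB/B$ meets precisely the orbits of $W_Pv$ and $W_Pvs$. If these differ, it meets the smaller in one point. This point is fixed by the stabilizer of the line in $K^0$, so it is special. Finally, if $W_Pv\ne W_Pw_0$, then any $s$ which lengthens the longest element of $W_Pv$ leads to a smaller orbit. This proves (a).

By \eqref{eq:gamma}, the coset of each point of $\Gamma(a)$ is at most $W_Pw_a$ in Bruhat order. When $a$ is complete, this bound is attained: follow $a$, and choose the point in the smaller $P$-orbit whenever the current line meets two. So in (b) we have $W_Pw_a=W_Pw_b$. A right descent of the shortest element of this coset is a right descent of both $w_a$ and $w_b$. That element is therefore $1$. Hence $w_a,w_b\in W_P$, which forces $P=G$.
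\end{proof}

An irreducible subgroup is reductive, by the Borel--Tits theorem. We use the following consequences of the classification of reductive spherical subgroups.

\begin{thm}[\cite{Kr,Br87,Mi}]\label{thm:class}
Let $G$ be semisimple, and let $K$ be spherical and irreducible.
\begin{enumerate}[(a)]
\item If $\fg$ is simple, then $(\fg,\fk)$ is symmetric or is one of $(\fg_2,\fsl_3)$, $(\fso_7,\fg_2)$, $(\fso_8,\fg_2)$, $(\fso_9,\mathfrak{spin}_7)$.
\item If all simple factors of $\fg$ have type $A$, then $(\fg,\fk)$ is a direct sum of symmetric pairs and copies of the pair in Example~\ref{ex:triple}.
\end{enumerate}
\end{thm}

Now suppose $K$ is symmetric, with involution $\theta$. The Borel subgroup fixing $x$ contains a $\theta$-stable maximal torus. This gives an involution $\theta_x$ of the root system, which depends only on $K^0x$. Write $\alpha_s$ for the simple root of $s$. The following facts are standard \cite{RS}.
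\begin{enumerate}
\item[(S1)] The letter $s$ is an ascent of $x$ if and only if $\theta_x\alpha_s<0$. If $\theta_x\alpha_s=-\alpha_s$, the line has two special points, each with involution $s\theta_x$. For any other ascent it has one, with involution $s\theta_xs$.
\item[(S2)] If $\theta_x\alpha_s$ is positive and differs from $\alpha_s$, then $x$ is the only special point of its $s$-line. If $\theta_x\alpha_s=\alpha_s$, then $s$ is a descent of $x$ exactly when $\theta$ acts by $-1$ on the root space of $\alpha_s$.
\item[(S3)] Let $F$ be the $I$-residue of $x$. If $\theta_x$ preserves the root subsystem spanned by $I$, then $K_F$ is symmetric for the induced involution. Otherwise $K_F$ is not irreducible.
\end{enumerate}
For (S3), note that if $P$ is the stabilizer of $F$, then $K^0\cap P\subseteq P\cap\theta(P)$. In the second case, the image of $P\cap\theta(P)$ in $G_F$ is a proper parabolic subgroup.

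\begin{lem}\label{lem:valid}
If $a\equiv b$, then $\Gamma(a)=\Gamma(b)$. For the pair $(\fso_7,\fg_2)$, the nonempty reduced words are $\mathbf3,\mathbf{32},\mathbf{321},\mathbf{323}$.
\end{lem}

\begin{proof}
It is enough to check $\Gamma(d)=\Gamma(d')$ when $(\fg,\fk)$ itself is in the table. In each case both sets will be the unique closed orbit.

The four $\SO_3$-orbits on flags in $\PP^2$ are determined by whether the point lies on the invariant conic and whether the line is tangent to it. Both $\mathbf{12}$ and $\mathbf{21}$ lead to the orbit where both conditions hold.

Let $\SO_{2n-1}$ be the stabilizer of $v\in\CC^{2n}$. The orbit of an isotropic flag $U_\bullet$ is determined by the largest $i\le n-1$ with $U_i\subseteq v^\perp$, and has codimension $i$. Its only descent is $i$ if $0<i<n-1$. Its descents are $n-1$ and $n$ if $i=n-1$.

The generic stabilizer of $G_2$ on the six-dimensional quadric $G/P_{\{1,2\}}$ contains $\SL_3$, which is transitive on the residue. So no reduced word begins with $1$ or $2$. Every orbit has dimension at least $6$, and $\dim G/B=9$. This leaves only the four listed words. A Borel subgroup of $G_2$ contains a regular unipotent element of $\SO_7$, so it fixes only one flag. Hence there is one orbit of codimension $3$, a copy of the flag variety of $G_2$. The fundamental weights $\omega_1$ and $\omega_3$ have the same restriction to $G_2$, so this orbit maps finitely to $G/P_{\{1\}}$ and to $G/P_{\{3\}}$. Thus it has both $1$ and $3$ as descents.
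\end{proof}

\section{Last letters of regular words}\label{sec:last}

For distinct letters $s,t$, let $u_k$ and $u_k'$ be the alternating words of length $k$ on $\{s,t\}$ which end in $s$ and $t$ respectively.

\begin{lem}\label{lem:ranktwo}
Let $\Omega$ be $s$-saturated and $t$-saturated. Let $F$ be an $\{s,t\}$-residue meeting $\Omega$, and suppose $\cd_F=k$ on $\Omega\cap F$. Then $\Omega\cap F=\Gamma_F(u_k)=\Gamma_F(u'_k)$. Moreover, either $k=m(s,t)$, or else $k=m(s,t)-1$ and $F$ has type $(\fso_4,\fso_3)$ or $(\fsl_3,\fso_3)$.
\end{lem}

\begin{proof}
A point of $\Omega\cap F$ has both descents, so it lies in $\Gamma_F(u_k)$ and in $\Gamma_F(u_k')$. For the first claim it therefore suffices to show that $\Omega$ contains every point of $F$ with $\cd_F=k$.

Suppose $K_F^0$ lies in a proper parabolic subgroup $P\subset G_F$. By Lemma~\ref{lem:parabolic}(a) and saturation, $\Omega$ contains a point $y$ of the closed $P$-orbit. That orbit is a point or a line, and $y$ has both descents, so $K_F^0$ fixes $y$. Thus $k=\dim F=m(s,t)$. Taking for $P$ the stabilizer of any other fixed point shows that this point is also in $\Omega$.

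Now suppose $K_F$ is irreducible, and apply Theorem~\ref{thm:class}. In type $(\fg_2,\fsl_3)$, the generic stabilizer of $\SL_3$ on the five-dimensional quadric is $\SL_2$, which is transitive on the line above. So all nonempty reduced words begin with the same letter, and no point has two descents. Hence $K_F$ is symmetric.

Let $y\in\Omega\cap F$. By (S1), $\theta_y$ permutes $\alpha_s$ and $\alpha_t$. If it swaps them, then $F$ has one of the two stated types. In these types only the closed orbit has two descents, and it is the only orbit of codimension $m(s,t)-1$.

If $\theta_y$ fixes both roots, then $\theta=-1$ on both root spaces. When $m(s,t)=2$, this makes $K_F^0$ a torus, contrary to irreducibility. Otherwise we may assume $s\alpha_t=\alpha_s+\alpha_t$. The second special point on the $s$-line of $y$ has simple roots $-\alpha_s$ and $\alpha_s+\alpha_t$ for the same torus, and $\theta=1$ on the root space of the latter. So $t$ is not a descent of this point, which contradicts saturation.
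\end{proof}

Regularity of $a$ depends only on $\Omega=\Gamma(a)$, so we also call $\Omega$ regular. Let $D(\Omega)$ be the set of $s$ for which $\Omega$ is $s$-saturated. The next lemma takes the place of the exchange condition.

\begin{lem}\label{lem:exchange}
Let $\Omega$ be regular.
\begin{enumerate}[(a)]
\item If $t\in D(\Omega)$, then $\Omega\ast t$ is regular. Hence $D(\Omega)$ is the set of last letters of the words $a$ with $\Gamma(a)=\Omega$.
\item For distinct $s,t\in D(\Omega)$, there are a word $c$ and an integer $k\ge1$ such that $\Omega=\Gamma(cu_k)=\Gamma(cu_k')$ and every point of $\Gamma(c)$ is generic in its $\{s,t\}$-residue.
\end{enumerate}
\end{lem}

\begin{proof}
Use induction on the codimension of $\Omega$. It suffices to prove (b) under the assumption that $\Omega\ast s$ is regular. Indeed, this assumption holds when $s$ is the last letter of a word for $\Omega$, by Lemma~\ref{lem:complete}. Applying the same lemma to $cu'_k$ then gives (a) for every other $t$, and so the assumption always holds.

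For each $\{s,t\}$-residue $F$ meeting $\Omega$, Lemma~\ref{lem:ranktwo} gives $\Omega\cap F=\Gamma_F(u_{k(F)})$ for some $k(F)\ge1$. If $e$ is a reduced word for the generic points of $F$, then $\Gamma(eu_{k(F)})$ meets $\Omega$. By regularity, $u_{k(F)}$ is complete for $K_F$.

Let $k$ be the least of the $k(F)$. Define $\Omega_1=\Omega\ast s$, $\Omega_2=\Omega_1\ast t$, and so on up to $\Omega_k$. By Lemma~\ref{lem:complete}(a), $\Omega_j\cap F$ is $\Gamma_F$ of the word $u_{k(F)}$ with its last $j$ letters deleted. In particular, for $j<k$ the set $\Omega_j$ is saturated for the next letter to be used. By induction each $\Omega_j$ is regular. Choose $c$ with $\Gamma(c)=\Omega_k$. Then $\Gamma(cu_k)=\Omega$.

Take $F$ with $k(F)=k$. Its generic points lie in $\Gamma(c)$, so $\Gamma(cu_k')$ contains $\Omega\cap F$ by Lemma~\ref{lem:ranktwo}. Thus $cu_k'$ is complete, as is $cu_k$. It follows that both $s$ and $t$ are ascents of every point of $\Gamma(c)$, so all these points are generic in their residues. Hence $k(F)=k$ for every $F$, and $\Gamma(cu'_k)=\Omega$.
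\end{proof}

Say that $s,t\in D(\Omega)$ are \emph{linked} if $k<m(s,t)$ in part (b). Then $\Omega$ meets only $\{s,t\}$-residues of type $(\fso_4,\fso_3)$ or $(\fsl_3,\fso_3)$, and it meets each in the closed orbit.

Let $\ft$ be the abstract Cartan subalgebra, that is, the quotient of any Borel subalgebra by its derived algebra. Let $\ft_y\subseteq\ft$ be the image of the stabilizer of $y$ in $\fk$.

\begin{lem}\label{lem:linked}
Let $s,t$ be linked, let $y\in\Omega$, and let $F$ be the $\{s,t\}$-residue of $y$.
\begin{enumerate}[(a)]
\item The stabilizer of $F$ in $\fk$ contains a subalgebra $\fm\cong\fsl_2$, with a semisimple element $h$ fixing $y$ whose image in $\ft$ is a positive multiple of $\alpha_s^\vee+\alpha_t^\vee$.
\item No letter other than $t$ is linked to $s$.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra $\fk_F$ is a principal $\fsl_2$ in $\fg_F$, and $y$ is fixed by one of its Borel subalgebras. So $\alpha_s=\alpha_t$ on $\ft_y$. By Levi's theorem $\fk_F$ lifts to a subalgebra $\fm$. This contains a semisimple element $h$ fixing $y$ with $\alpha_s(h)=\alpha_t(h)=2$. Every character of the parabolic subalgebra stabilizing $F$ vanishes on $\fm$. So the image of $h$ lies in the span of $\alpha_s^\vee$ and $\alpha_t^\vee$, and (a) follows.

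If $t'\ne t$ were also linked to $s$, then $\alpha_{t'}(h)=\alpha_s(h)=2$. But (a) gives $\alpha_{t'}(h)\le0$.
\end{proof}

\section{Finding the initial relations}\label{sec:proof}

In the next two lemmas, $\Omega$ is regular, $D(\Omega)=\{s,t\}$ is a linked pair, and $c$ is the word from Lemma~\ref{lem:exchange}(b).

\begin{lem}\label{lem:A2}
If $m(s,t)=3$, then $c$ is empty.
\end{lem}

\begin{proof}
Suppose $c$ has a last letter $r$. Then $r\notin\{s,t\}$, and we obtain a contradiction by showing $r\in D(\Omega)$. This is clear if $r$ commutes with $s$ and $t$. Otherwise $r$ is adjacent to exactly one of them. Let $y\in\Omega$, let $F\subset E$ be its $\{s,t\}$- and $\{r,s,t\}$-residues, and let $x\in\Gamma(c)$ be a generic point of $F$. It suffices to show that $y$ is the only special point of its $r$-line.

First suppose $K_E^0$ lies in a proper parabolic subgroup $P\subset G_E$. Choose $x'\in\Gamma(c)\cap E$ whose $P$-orbit has the least dimension, and let $F'$ be its $\{s,t\}$-residue. The stabilizer of $F'$ in $P$ acts on $F'$ through a parabolic subgroup containing $\SO_3$, hence transitively. So the $s$- and $t$-lines of $x'$ meet no smaller $P$-orbit. Neither does its $r$-line, because $\Gamma(c)$ is $r$-saturated. By Lemma~\ref{lem:parabolic}(a), $x'$ lies in the closed $P$-orbit. This orbit is a proper residue of $E$ containing $F'$, so it equals $F'$. Now $\cd(x)=\cd(x')$ gives $\dim K_E^0x=3$, and therefore $K_E^0$ stabilizes $F$.

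The $r$-line of $y$ meets $F$ only at $y$, so $y$ is special on it. Let $\fu$ be the nilradical of the stabilizer of $F$ in $\fg_E$. We have $\dim\fk_E\ge\dim E=3+\dim\fu$, while the image of $\fk_E$ in the Levi quotient $\fgl_3$ has dimension at most $4$. Thus $\fu/(\fu\cap\fk_E)$ has dimension at most $1$, and the algebra $\fm$ of Lemma~\ref{lem:linked} acts trivially on it. Choose a Cartan subalgebra of $\fg_E$ which fixes $y$ and contains the image of $h$. Since $\alpha_r(h)\neq0$, the root space of $\alpha_r$ lies in $\fk_E$. Its root subgroup is transitive on the rest of the $r$-line, as required.

Next suppose $K_E$ is irreducible. The type of $E$ is not $(\fso_7,\fg_2)$, since there no point has both descents $1$ and $2$, by Lemma~\ref{lem:valid}. So $K_E$ is symmetric. The $s$- and $t$-lines of $x$ each have two special points. By (S1), $\theta_x$ negates $\alpha_s$ and $\alpha_t$, and $\theta_y=tst\,\theta_x$ swaps them. As $r$ is a descent of $x$, the root $\theta_x\alpha_r$ is positive. It lies outside the span of $\alpha_s$ and $\alpha_t$, so $\theta_y\alpha_r$ is positive too. Finally $\theta_y\alpha_r\ne\alpha_r$, because $\alpha_r$ is orthogonal to exactly one of $\alpha_s,\alpha_t$. Now apply (S2).
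\end{proof}

\begin{lem}\label{lem:A1A1}
If $m(s,t)=2$, then $cs$ and $ct$ are, in some order, the words $d$ and $d'$ of an initial relation.
\end{lem}

\begin{proof}
If $c$ is empty, we have the second row of the table with $n=2$. Otherwise write $c=r_j\cdots r_2r_1$. Neither $s$ nor $t$ is a right descent of $w_c$. Since $D(\Omega)=\{s,t\}$, the only right descent of $w_cs$ is $s$, and the only one of $w_ct$ is $t$. So every right descent of $w_c$ is adjacent to both $s$ and $t$. The Dynkin diagram has no cycles, so $r_1$ is the only right descent of $w_c$. Moreover:
\begin{enumerate}
\item[($\dagger$)] If a reduced expression for $w_c$ ends in $rr_1$, then $r$ is adjacent to $r_1$. If also $r\in\{s,t\}$, then $m(r,r_1)\neq3$.
\end{enumerate}
The second assertion holds because $rr_1r=r_1rr_1$ would make $r_1$ a right descent of $w_cr$.

The letters of $cst$ form a connected set $I$, since $w_c$ has only one right descent. Pass to an $I$-residue meeting $O$, so that $I=S$. Then $\fg$ is simple of rank at least $3$, and $K$ is irreducible by Lemma~\ref{lem:parabolic}(b). Let $y\in\Omega$. If $K$ is symmetric, then $\theta_y$ swaps $\alpha_s$ and $\alpha_t$, by (S3).

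\emph{Case 1: one of the two bonds is double}, say $m(r_1,s)=4$. Then $\alpha_s$ and $\alpha_t$ have different lengths, so $K$ is not symmetric. By Theorem~\ref{thm:class}, $\fg$ is $\fso_7$ or $\fso_9$, with $s$ the short end node. By ($\dagger$), $r_2=s$ if $j\geq2$. Suppose $j\ge3$. If $r_3=r_1$, then $cs$ ends in $r_1sr_1s$, so $r_1\in D(\Omega)$. Otherwise $r_3$ commutes with $s$, which contradicts ($\dagger$). Hence $j\le2$, the pair is $(\fso_7,\fg_2)$, and $\{cs,ct\}=\{\mathbf{321},\mathbf{323}\}$ by Lemma~\ref{lem:valid}.

\emph{Case 2: $m(r_1,s)=m(r_1,t)=3$.} We claim that $r_1,\dots,r_j$ is a path leading away from $s$ and $t$. If $j\ge2$, then $r_2$ is a third neighbor of $r_1$ by ($\dagger$). So $r_1$ is the branch node of a simply laced diagram. Suppose $r_1,\dots,r_i$ is such a path, with $2\le i<j$. If $r_{i+1}=r_p$ with $p<i$, then
\[
r_p\cdot r_i\cdots r_1=r_i\cdots r_1\cdot r_{p+1}
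\]
gives $w_c$ a second right descent. If $r_{i+1}$ is off the path and not adjacent to $r_i$, then it commutes with $r_i,\dots,r_2$, which contradicts ($\dagger$). This proves the claim. Thus $\fg=\fso_{2n}$ with $n=j+2$, and we can number the nodes so that $c=\mathbf{12\cdots(n{-}2)}$, $s=n-1$ and $t=n$. It remains to identify $\fk$.

For $(\fso_8,\fg_2)$, the $\{1,2,3\}$-residues meeting $O$ have type $(\fsl_4,\fsl_3)$, and their orbits are those of $\GL_3\times\GL_1$. The word $\mathbf{123}$ shortens the arc $(1\,4)$ of the minimal clan to $(3\,4)$, and then replaces it by $+-$ or $-+$. So the $3$-line of $y$ has two special points. This is impossible in a residue of type $(\fso_4,\fso_3)$. By Theorem~\ref{thm:class}, $K$ is therefore symmetric.

Use the standard coordinates $\varepsilon_1,\dots,\varepsilon_n$. Since $\theta_y$ negates $\varepsilon_n$, the involution $s\theta_ys$ on $\Gamma(c)$ negates $\varepsilon_{n-1}$. If the involution after the letter $i\le n-2$ negates $\varepsilon_{i+1}$, then it does not fix $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$. By (S1), that step uses a line with one special point, and the preceding involution negates $\varepsilon_i$. We conclude that the involution on $O$ negates $\varepsilon_1$, and that a $1$-line meeting $O$ has one special point.

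The first conclusion shows that $\theta$ preserves the representation $\CC^{2n}$, so it is conjugation by an orthogonal matrix. As $\fgl_n$ is not irreducible, $\fk=\fso(V')\oplus\fso(V'')$ for an orthogonal decomposition $\CC^{2n}=V'\oplus V''$ into nonzero subspaces. If both had dimension at least $2$, a generic isotropic plane would project onto a nondegenerate plane in $V'$. The two isotropic lines of the latter would give two special points on a $1$-line meeting $O$. Hence $\fk=\fso_{2n-1}$.
\end{proof}

We now have what is needed for the main theorem and its corollaries.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Lemma~\ref{lem:valid}. For the converse we use induction on length, noting that appending a letter preserves $\equiv$.

(i) Let $\Omega\ne O$ be regular, and consider the words $a$ with $\Gamma(a)=\Omega$. Those with a given last letter $s\in D(\Omega)$ are all equivalent, by Lemma~\ref{lem:complete} and induction. If $s,t\in D(\Omega)$ are distinct and not linked, then the words $cu_k$ and $cu'_k$ of Lemma~\ref{lem:exchange} differ by a Coxeter relation. So the words ending in $s$ are equivalent to those ending in $t$.

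Suppose $s$ and $t$ are linked. A third letter of $D(\Omega)$ is linked to neither, by Lemma~\ref{lem:linked}, and we can pass through it. If there is no third letter, then $cu_k\equiv cu_k'$ is an initial relation by Lemma~\ref{lem:A2} or Lemma~\ref{lem:A1A1}.

(ii) If $w_a$ and $w_b$ have a common right descent, use Coxeter relations to make it the last letter of both words. Lemma~\ref{lem:complete} lets us cancel it and apply induction.

Otherwise, let $I$ be the set of letters in $ab$, and pass to an $I$-residue meeting $O$. Then $K$ is irreducible by Lemma~\ref{lem:parabolic}(b), so $(\fg,\fk)$ is a direct sum as in Theorem~\ref{thm:class}(b). The set $\Gamma(a)$ is the product of the corresponding sets for the subwords of $a$ in the summands. Each subword can be commuted to the front, and so is complete. We may therefore assume that there is one summand. In Example~\ref{ex:triple}, the complete words have length at most $1$ and have distinct sets $\Gamma$. For a symmetric pair, (S1) shows by induction on length that $\theta_x$ is constant on each set $\Gamma(e)$. All points of $\Gamma(e)$ thus have the same ascents. So every reduced word is complete, hence regular, and (i) applies.
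\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
We have just seen that every reduced word is regular. By (S3), no residue has type $(\fso_7,\fg_2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
Every line used in a chain from $O$ to $Y$ has one special point. So every $a\in\Red(Y)$ is complete and has $\Gamma(a)=\{Y\}$. All these words are therefore regular, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{ex}\label{ex:split}
By (S3), the initial relations of a symmetric pair can be read from the involution on $O$. For $\GL_p\times\GL_q$ this is the permutation $(1\ n)(2\ n{-}1)\cdots$ with $\min(p,q)$ cycles. The only sets $I$ which contribute are $\{k,n-k\}$ with $k<\min(p,q)$, and we recover Theorem~\ref{thm:BP}. For a split pair, such as $\GL_n\subset\Sp_{2n}$ or $(\mathfrak e_8,\fso_{16})$, the involution is $-1$. The initial relations are then $st\cdots\equiv ts\cdots$ with $m(s,t)=3$.
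\end{ex}

\section{Relations of unbounded size}\label{sec:long}

Let $n=2q+1$, and write $\CC^n=V_+\oplus V_-$ with $\dim V_+=q+1$. Let $K$ be the stabilizer in $\GL(V_+)\times\GL(V_-)$ of a line $L\subset V_+$.

The stabilizer in $\GL(V_+)\times\GL(V_-)$ of a generic flag contains a torus which acts on $V_+$ as a maximal torus of $\GL(V_+)$. This torus has a dense orbit in $\PP(V_+)$. So $K$ has an open orbit on $\Fl(\CC^n)$, which implies that it is spherical (see \cite{Kn}). Also $\dim K=\dim\Fl(\CC^n)+1$. Hence the stabilizer of a line meeting $O$ has dimension $1$ modulo scalars, and $\Gamma(s)\neq\emptyset$ for every $s$. The size of a relation is thus the number of letters it involves.

Let $\gamma$ be any word of length $N$ in the symbols $0,+,-$. Decompose $\CC^N$ into three summands whose dimensions are the multiplicities of the symbols. Interleaving flags in the summands according to $\gamma$ embeds the product of their flag varieties as a subvariety $Y_\gamma\subseteq\Fl(\CC^N)$. For $v\in S_N$, let $\langle\gamma,v\rangle$ be the integral of the Schubert polynomial $\Sch_v$ over $Y_\gamma$.

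Call $\gamma$ \emph{admissible} if it has one $0$ and $q$ copies of each sign, and the $0$ precedes every $+$. The $K$-orbits of dimension $q(q-1)$ are the orbits of the flags fixed by a Borel subgroup of $K$. These are the $Y_\gamma$ with $\gamma$ admissible, where the summand for $0$ is $L$. By \eqref{eq:coh}, if $\ell(v)=q(q-1)$ then
\begin{equation}\label{eq:top}
\Gamma(w_0v)=\{Y_\gamma:\gamma\text{ is admissible and }\langle\gamma,v\rangle\ne0\}.
\end{equation}

\begin{lem}\label{lem:peel}
Let $\gamma$ have length $N$, and let $v\in S_N$.
\begin{enumerate}[(a)]
\item If $\gamma_i=\gamma_{i+1}$ and $v(i)<v(i+1)$, then $\langle\gamma,v\rangle=0$.
\item Let $\mu$ be the multiplicity of $\gamma_1$ in $\gamma$. If $v(1)>\mu$, then $\langle\gamma,v\rangle=0$. If $v(1)=\mu$, then $\langle\gamma,v\rangle$ is unchanged when we delete the first entries of $\gamma$ and $v$ and standardize $v$.
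\item Part (b) holds for the last entries, with $N+1-v(N)$ in place of $v(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $Y_\gamma$ is a union of $i$-lines and $\Sch_v$ is pulled back from $G/P_{\{i\}}$.

For (b), let $\bar v$ be the standardization of $v(2)\cdots v(N)$. The first row of any pipe dream for $v$ begins with $v(1)-1$ crosses. Those with no other cross in the first row correspond to the pipe dreams for $\bar v$. So the formula of \cite{BJS} gives
\[
\Sch_v=x_1^{v(1)-1}\Sch_{\bar v}(x_2,\dots,x_N)+(\text{a multiple of }x_1^{v(1)}).
\]
On $Y_\gamma$ we have $x_1^\mu=0$, and $x_1^{\mu-1}$ is the class of the locus where the first subspace is a given line. This proves (b).

Taking annihilators of flags reverses $\gamma$ and replaces $v$ by $w_0vw_0$. This gives (c).
\end{proof}

Define two permutations of length $q(q-1)$, in one-line notation, by
\begin{align*}
z&=(q,q-1,\dots,3,\ \ 1,\,q+1,\,n-1,\,2,\,n,\ \ n-2,n-3,\dots,q+2),\\
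z'&=(q,q-1,\dots,3,\ \ 1,\,2,\,n,\,q+1,\,n-1,\ \ n-2,n-3,\dots,q+2).
\end{align*}
Let $\delta$ be the admissible word $({-})^{q-1}\,0\,{+}\,{-}\,({+})^{q-1}$.

\begin{lem}\label{lem:same}
We have $\langle\gamma,z\rangle=\langle\gamma,z'\rangle$ for every admissible $\gamma$, and $\langle\delta,z\rangle=1$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:peel}(b) $q-2$ times. At each step the first symbol is $0$ or $-$. If it is $0$, both integrals vanish, and if it is $-$, we can delete it. After this, $0$ and $-$ have multiplicity at most $2$. Now apply Lemma~\ref{lem:peel}(c) $q-2$ times. Both integrals vanish unless the last $q-2$ symbols are all $+$, in which case we can delete these too.

We are left with integrating
\[
\Sch_{13425}=e_2(x_1,x_2,x_3)\qquad\text{and}\qquad\Sch_{12534}=h_2(x_1,x_2,x_3)
\]
over a copy of $\PP^1\times\PP^1$ on which every $x_i^2$ is zero. The two integrals agree. For $\gamma=\delta$ the remaining word is ${-}\,0\,{+}\,{-}\,{+}$, and $e_2$ restricts to the point class $x_1x_3$.
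\end{proof}

\begin{lem}\label{lem:rigid}
If $\langle\delta,v\rangle\ne0$, then $\{v(q),v(q+1),v(q+2)\}=\{i,\,q+1,\,n+1-j\}$ for some $1\le i,j\le4$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:peel} gives $q\ge v(1)>\cdots>v(q-1)$ and $v(q+3)>\cdots>v(n)\ge q+2$. So the three middle entries have the stated form for some $1\le i,j\le q$. There are at most three inversions among them. Counting all inversions,
\[
q(q-1)=\ell(v)\le2\binom{q-1}{2}+(q-i)+(q-j)+3,
\]
so $i+j\le5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}(a)]
Let $a$ and $b$ be reduced expressions for $w_0z$ and $w_0z'$. By \eqref{eq:top} and Lemma~\ref{lem:same}, $\Gamma(a)=\Gamma(b)$, and this set contains $Y_\delta$.

Consider a sequence of Coxeter relations and valid relations leading from $a$ to $b$. Every word $e$ along the way lies in $\Red(Y_\delta)$, so Lemma~\ref{lem:rigid} applies to $v=w_0w_e$. The entry $q+1$ has different positions in $z$ and $z'$, so some valid relation $(d,d')$ moves it. This relation multiplies $v$ on the left by $\sigma=w_0w_{d'}w_d^{-1}w_0$. By Lemma~\ref{lem:rigid}, either $\sigma(q+1)\le4$ or $\sigma(q+1)\ge2q-2$. Thus $\sigma$ moves $q+1$ by at least $q-3$, and $dd'$ contains at least $q-3$ distinct letters.
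\end{proof}

\section{A reductive example from involution words}\label{sec:inv}

The subgroup $\GL_n\subset\SO_{2n+1}$ is spherical \cite{Kr}. Its dimension is that of the flag variety, so again $\Gamma(s)\neq\emptyset$ for every $s$. We compare it with the split symmetric pair $\GL_n\subset\Sp_{2n}$, whose reduced words are the involution words of \cite{HM}. The two pairs have the same Weyl group. Write $\Gamma^B$ and $\Gamma^C$ for the two versions of $\Gamma$, and set $N=\binom{n+1}{2}$.

\begin{lem}\label{lem:BC}
There is a bijection between the orbits of codimension $N$ for the two pairs which takes $\Gamma^B(w)$ to $\Gamma^C(w)$ whenever $\ell(w)=N$.
\end{lem}

\begin{proof}
In both cases these orbits are the closed ones. They are the copies of $\Fl(\CC^n)$ through the points $vB$ with $v$ shortest in $S_nv$. Both flag varieties have the coinvariant algebra of $W$ as their rational cohomology ring, and restriction to the orbit of $vB$ is the same ring map for both. The divided difference operators of types $B$ and $C$ agree up to nonzero scalars, and therefore so do the Schubert classes. Now apply \eqref{eq:coh}.
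\end{proof}

Encode $w\in W$ by the vector $w\rho$, where $\rho=(n,\dots,2,1)$. Left multiplication by $s_i$ swaps entries $i$ and $i+1$ if $i<n$, and negates the last entry if $i=n$. Define $y$, $w=s_2s_1y$ and $w'=s_1s_2y$ by
\begin{align*}
y\rho&=(2,-1,-3,\,-4,\dots,-n),\\
w\rho&=(-1,-3,2,\,-4,\dots,-n),\\
w'\rho&=(-3,2,-1,\,-4,\dots,-n).
\end{align*}
Then $\ell(y)=N-2$ and $\ell(w)=\ell(w')=N$.

\begin{lem}\label{lem:two}
The set $\Gamma^B(w)$ is nonempty, and $\Gamma^B(v)=\Gamma^B(w)$ if and only if $v\in\{w,w'\}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:BC} we may work in type $C$. There $\theta_x=-\iota$ for an involution $\iota\in W$, with $\iota=1$ on $O$. Let $\circ$ be the Demazure product. By (S1), an ascent $s$ replaces $\iota$ by $s\circ\iota\circ s$. If $s$ is not an ascent, then $s\circ\iota\circ s=\iota$. So if we follow a reduced expression for $w$ and skip the letters which are not ascents, we reach a point with $\iota=w^{-1}\circ w$.

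We have $w_0=-1$ and $w_0w\rho=(1,3,-2,4,\dots,n)$. Negate the entries $1,4,\dots,n$ one at a time, and then change $(3,-2)$ to $(2,-3)$ and to $(-3,2)$. Each step goes up in Bruhat order, so $w_0w\le w$. Hence $w^{-1}\circ w\ge w^{-1}w_0w=w_0$. The point we reach thus has $\theta_x=1$, so its orbit is closed and has codimension $N$. No letter was skipped, and $\Gamma^C(w)\neq\emptyset$.

By Example~\ref{ex:split}, an initial relation exchanges the patterns $(\beta,\alpha,\gamma)$ and $(\alpha,\gamma,\beta)$, with $\alpha<\beta<\gamma$, in three consecutive entries. In $w\rho$ and $w'\rho$ these patterns occur only in the first three entries. Corollary~\ref{cor:sym} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}(b)]
By Lemma~\ref{lem:two}, it suffices to show that a valid relation $(d,d')$ taking a reduced expression $de$ for $w$ to a reduced expression $d'e$ for $w'$ involves every letter. Suppose it omits $k$, and let $I=S\setminus\{s_k\}$. Since $w'w^{-1}=s_2s_1$ lies in $W_I$, we have $k\geq3$.

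Let $v$ be the shortest element of $W_Iw=W_Iw'=W_Iw_e$. Then $w=s_2s_1zv$ and $w'=s_1s_2zv$, where $z$ reverses and negates the last $n-k$ entries. Appending a reduced expression for $w_ev^{-1}$ to $d$ and $d'$ gives
\begin{equation}\label{eq:false}
\Gamma^B(s_2s_1z)=\Gamma^B(s_1s_2z).
\end{equation}

An $I$-residue $F$ meeting $O$ is the product of $\Fl(U)$ and the isotropic flag variety of $U^\perp/U$, for a generic isotropic subspace $U$ of dimension $k$. Let $V_+$ and $V_-$ be the two maximal isotropic subspaces preserved by $\GL_n$. Then $K_F$ preserves the hyperplane $U\cap(V_+\oplus V_-)$ of $U$. It also preserves the image of $V_+\cap U^\perp$, which is maximal isotropic in $U^\perp/U$. Let $P\subset G_F$ be the parabolic subgroup stabilizing these two subspaces.

Every $P$-orbit contains a dense $K_F$-orbit. So by \eqref{eq:coh}, the equality \eqref{eq:false} implies the same equality for the spherical subgroup $P$ of $G_F$. But the reduced words for $P$ are the reduced expressions of those elements of $W_I$ whose left descents lie in $\{s_1,s_n\}$. The element $s_1s_2z$ has this property and $s_2s_1z$ does not, which is a contradiction.
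\end{proof}

\end{document}
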